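# The Secrecy Capacity of Channels with a Hybrid Adversary and Low-Rate Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study secure communication against an adversary that decides arbitrarily, at each channel use, how to jam and how to eavesdrop, when the receiver can return a few public bits. We determine the secrecy capacity of every discrete memoryless channel of this kind. It is zero if the main channel is symmetrizable. Otherwise it is the smallest Csiszár–Körner secrecy capacity among the channels obtained by drawing the adversary's actions i.i.d. A number of feedback bits that does not grow with the code length $n$ comes arbitrarily close to this value, and $o(n)$ bits cannot exceed it. The formula holds up to $O(1/d)$ if the adversary reacts to its observations with delay $d$, and it can fail if the adversary reacts at once. For the Gaussian block fading channel with one feedback bit per block, we find the exact secrecy capacity whenever the main gain is at least the eavesdropper gain. Under Rayleigh fading we find it to within one bit, for all transmit and jamming powers.

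## I. Introduction

A hybrid adversary can attack either the reliability or the secrecy of a link, and can switch between the two without warning. Basciftci, Gungor, Koksal and Ozguner [1] studied such an adversary on block fading channels. They showed that one feedback bit per block can make secure communication possible where it is otherwise impossible. Their bounds leave open what this feedback is worth, even when the channel gains are constant.

The difficulty is that a code without feedback must survive the worst jammer and also hide from the best eavesdropper. It pays for both attacks, although the adversary can mount only one at a time. Feedback should remove this double payment. However, the transmitter never sees what the adversary hears, the receiver may be unable to identify the adversary's actions, and those actions may change as soon as they have been measured.

We show that the double payment can be removed completely. Our contributions are the following.

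- We find a single-letter formula for the secrecy capacity of every finite arbitrarily varying wiretap channel with low-rate public feedback (Theorem 1). We assume no degradedness, no shared randomness and no state information at either terminal.
- We give a coding scheme that attains the formula with semantic security, using a bounded number of feedback bits in the whole transmission. It also protects against an adversary that listens in order to decide where to strike next.
- For the model of [1], we improve both bounds for 1-bit feedback (Theorem 2). The new bounds meet when the main gain is at least the eavesdropper gain. They differ by at most one bit under Rayleigh fading.
- We show that the adversary's reaction time matters. There are channels with secrecy capacity $1/2$ on which an adversary that reacts at once forces the capacity arbitrarily close to zero (Theorem 3).

### Related Work

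The wiretap channel is due to Wyner [2] and to Csiszár and Körner [3]. Its arbitrarily varying version was studied without feedback in [4], [5], and a multi-letter capacity formula appears in [6]. Goldfeld, Cuff and Permuter [7] found a single-letter formula when the empirical distribution of the states is prescribed. Their expression is the function $\Gamma$ below. In these works the states do not depend on the eavesdropper's observations, and [8] lists the case in which they do as open.

The closest work on learning the adversary is by Tahmasbi, Bloch and Yener [9]. There the transmitter monitors a two-state adversary through a side channel at every channel use. For some channel models it approaches the rates that would be achievable with hindsight. We need no monitoring channel, and we prove a matching converse for all finite channels.

Block-Markov key generation against a half-duplex adversary was proposed in [10]. Rate-limited feedback against a passive eavesdropper was studied in [11], [12]. Without secrecy, [13] uses zero-rate feedback and random training to adapt to an arbitrary state sequence.

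Our scheme combines Ahlswede's iterated list reduction [14] with privacy amplification [15]. Chou [16] used a related chain of source codes and hashes without feedback. The reduction to finitely many inputs is the Helly argument for convex games [17]. Our converse uses a change of measure in the spirit of [18], transportation inequalities [19], [20], and the continuity method of Polyanskiy and Wu [21].

Section II describes the model. Section III treats discrete channels, Section IV block fading channels, and Section V instantaneous reaction. Section VI gives a numerical comparison and Section VII concludes. The proofs are in the appendices.

## II. System Model

Logarithms are to base 2, and $h(\cdot)$ is the binary entropy function.

### A. Discrete channels

The channel is a memoryless kernel $p(y,z|x,s)$ on finite alphabets. The transmitter chooses $x$ and the receiver observes $y$. The adversary chooses the state $s\in\mathcal S$ and observes $z$. For a half-duplex adversary, $z$ is constant in the jamming states, but we do not require this structure.

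A code of length $n$ carries a message $W$ of $\lceil nR\rceil$ bits. At times fixed by the code, the receiver sends feedback over an error-free public link. Each feedback bit is a possibly randomized function of the receiver's past. The whole feedback string $K$ has at most $b_n$ bits. The input $X_i$ is a function of $W$, the transmitter's private randomness $\Omega$ and the feedback received so far. The decoder maps $(Y^n,K)$ to $\hat W$.

The adversary knows the code. It has *reaction delay* $d\in\{1,2,\dots,\infty\}$ if $S_i$ is a function of its own randomness, the feedback sent so far and $Z^{i-d}$. Thus $d=\infty$ means that it does not use its channel outputs to choose states. Its *view* $\Xi$ consists of its randomness and $(S^n,Z^n,K)$.

**Definition 1.** A rate $R$ is achievable if there are codes such that, uniformly over the adversary's strategies,

$$\max_w \mathbb P(\hat W\ne w\mid W=w)\to0,\qquad \max_{P_W} I(W;\Xi)\to0 .$$

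The secrecy capacity $C_s(d)$ is the supremum of the achievable rates.

Our converses need only a uniform message, vanishing average error and $I(W;\Xi)=o(n)$.

The main channel is *symmetrizable* if some kernel $\sigma(s|x)$ satisfies

$$\sum_s p(y|x,s)\sigma(s|x')=\sum_s p(y|x',s)\sigma(s|x)\qquad\text{for all }x,x',y.$$

### B. Block fading channels

In the model of [1], block $i$ has $N$ channel uses and

$$Y^N(i)=G_m(i)X^N(i)+\phi(i)G_z(i)S_j^N(i)+S_m^N(i).$$

If $\phi(i)=0$, the adversary observes $Z^N(i)=G_e(i)X^N(i)+S_e^N(i)$. If $\phi(i)=1$, it jams and observes nothing. The vectors $S_m^N,S_e^N,S_j^N$ are independent white complex Gaussian noises of variances $1$, $1$ and $P_j$.

The gains $G(i)=(G_m(i),G_e(i),G_z(i))$ are i.i.d. across blocks, with any joint law. Their squared magnitudes are $H_m,H_e,H_z$, and we assume $\mathbb E[H_m],\mathbb E[H_e]<\infty$. The receiver learns $G_m(i),G_z(i),\phi(i)$ and returns one public bit at the end of each block. The transmitter has no other channel knowledge. Its expected average power is at most $P_t$ for every message and every adversary strategy.

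The adversary chooses $\phi(i)$ knowing all its earlier observations and, as in the 1-bit converse of [1], the current gains. Its view includes all gains. We write $C_s^{\text{1-bit}}(N)$ for the secrecy capacity per channel use under Definition 1, as the number of blocks $M$ grows.

## III. Low-Rate Feedback

Let $q$ be a distribution on $\mathcal S$, and let $S\sim q$ be independent of a pair $(V,X)\sim P$. Define

$$f(P,q)=I(V;Y)-I(V;Z|S),\qquad \Gamma(q)=\max_P f(P,q),\qquad C^*=\min_q\Gamma(q).$$

Here $\Gamma(q)$ is the secrecy capacity of the ordinary wiretap channel $X\to(Y,(S,Z))$, and $|\mathcal V|\le|\mathcal X|$ suffices [3].

**Theorem 1 (Secrecy capacity with low-rate feedback).** *Let $b_n\to\infty$ and $b_n/n\to0$. If the main channel is symmetrizable, then $C_s(d)=0$ for every $d$. Otherwise,*

$$C_s(\infty)=\min_q\ \max_{P_{VX}}\ \big[I(V;Y)-I(V;Z|S)\big]=C^*,$$

*and there is a $d_0$, depending only on the main channel, such that*

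$$C^*-\frac{\log|\mathcal S|}{d}\le C_s(d)\le C^*\qquad\text{for all } d\ge d_0 .$$

*Every rate below the lower bound is achievable with a number of feedback bits that does not depend on $n$.*

The proof is in Appendices A and B. We sketch the scheme here.

The transmitter sends a frame of uniformly random symbols $V^m$, without coding. The receiver estimates $H(V|Y)$ from a small sample and feeds back the rounded value. The transmitter then hashes the frame into about $mH(V|Y)$ check bits and a key. The check bits will allow the receiver to recover the frame.

The adversary's uncertainty is about $mH(V|Z,S)$, evaluated at the same empirical state distribution. This exceeds $mH(V|Y)$ by at least $m\min_q f(P,q)$. Hence the check bits and a key of that length are jointly uniform from the adversary's point of view. The check bits and an encrypted piece of the message can therefore serve as random symbols in the next frame. The receiver decodes the frames in reverse order.

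Finally, the transmitter switches privately among at most $|\mathcal S|$ distributions $P$. This turns $\max_P\min_q$ into $\min_q\max_P$.

**Remark 1 (What feedback buys).** Without feedback, a code must be reliable under one state distribution and secret under another. With feedback, the same distribution appears in both terms of $f$. The receiver does not have to learn that distribution. It measures only the damage to its own channel, and that damage limits how much the adversary can have heard.

**Remark 2 (One bit per block).** Suppose the receiver may send one bit after every $N$ uses of a non-symmetrizable channel, and $d=\infty$. The scheme still applies, since it waits only a bounded time for its feedback. With (8) below, the capacity lies between $C^*$ and $C^*+O(N^{-1/2}\log N)$.

## IV. 1-Bit Feedback over Block Fading Channels

Define the random variables

$$c_m=\log(1+P_tH_m),\qquad c_e=\log(1+P_tH_e),\qquad c_j=\log\Big(1+\frac{P_tH_m}{1+P_jH_z}\Big),$$

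and put

$$C^-=\mathbb E\big[\min\{c_j,\ c_m-c_e\}\big],\qquad C^+=\mathbb E\big[\min\{c_j,\ [c_m-c_e]^+\}\big].$$

**Theorem 2 (Secrecy capacity with 1-bit feedback).** *For every block length $N$,*

$$[C^-]^+\le C_s^{\text{1-bit}}(N)\le C^++\frac1N+12\sqrt{\frac{1+P_t\mathbb E[H_m]}{N}} .$$

*In particular, if $H_m\ge H_e$ almost surely, then*

$$\lim_{N\to\infty}C_s^{\text{1-bit}}(N)=\mathbb E\left[\min\left\{\log\Big(1+\frac{P_tH_m}{1+P_jH_z}\Big),\ \log\frac{1+P_tH_m}{1+P_tH_e}\right\}\right].$$

The proof is in Appendix C.

**Corollary 1 (Rayleigh fading within one bit).** *Let $H_m$ and $H_e$ be independent and exponential, with $\mathbb E[H_e]/\mathbb E[H_m]=\lambda$. For all $P_t$, $P_j$ and every law of $H_z$,*

$$C^+-[C^-]^+\le\log\big(1+\min\{\lambda,1/\lambda\}\big)\le1 .$$

*Proof.* We have $\mathbb P(H_e/H_m>t)=\lambda/(\lambda+t)$. Hence

$$C^+-C^-=\mathbb E[c_e-c_m]^+\le\mathbb E[\log(H_e/H_m)]^+=\log(1+\lambda).$$

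In the same way, $C^+\le\mathbb E[\log(H_m/H_e)]^+=\log(1+1/\lambda)$. ∎

**Remark 3 (Comparison with the earlier bounds).** The lower bounds in [1] charge the transmitter for jamming and for eavesdropping in every block. The bound $C^-$ charges only for the worse of the two. The upper bound in [1] is $\mathbb E\min\{c_j,\log(1+\frac{P_tH_m}{1+P_tH_e})\}$, which is never below $C^+$. Since $C^+=0$ when $H_m\le H_e$ almost surely, the positivity claim in [1, Remark 4] needs the hypothesis $\mathbb P(H_m>H_e)>0$.

**Remark 4 (An adversary that does not see the current gains).** If $\phi(i)$ must be chosen before $G(i)$ is drawn, the same proof applies with the two constant rules $\phi=0$ and $\phi=1$. The bounds become $\min\{\mathbb E c_j,\mathbb E[c_m-c_e]\}$ and $\min\{\mathbb E c_j,\mathbb E[c_m-c_e]^+\}$. They again meet when $H_m\ge H_e$ almost surely.

## V. Instantaneous Reaction

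The following frequency-hopping channel shows both the value of feedback and the need for the delay in Theorem 1.

There are $2l$ bands, with $l\ge2$. The input $X=(u,b)$ is a band and a bit. The receiver sees $b$ in band $u$ and independent fair bits in all other bands. The adversary selects a set $A$ of $l$ bands and either jams or listens. If it jams, the bands in $A$ are erased and it observes nothing. If it listens, it observes $u$, and it also observes $b$ when $u\in A$.

**Theorem 3 (Feedback and reaction time).** *Without feedback, this channel has secrecy capacity zero. With feedback as in Theorem 1,*

$$C_s(\infty)=\lim_{d\to\infty}C_s(d)=\tfrac12,\qquad\text{but}\qquad C_s(1)\le\frac{22}{\log l}.$$

The proof is in Appendix D. The receiver can follow only a hopping pattern of low entropy. An adversary that reacts at once can learn such a pattern while it is being used.

## VI. Numerical Evaluation

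Take constant gains $H_m=10$ and $H_e=H_z=1$, with $P_t=P_j=P$ and $N\to\infty$. Both lower bounds of [1] then reduce to $[c_j-c_e]^+$. Rates are in bits per channel use.

| $P$ | Lower bound of [1] | Capacity (Theorem 2) | Upper bound of [1] |
|---|---|---|---|
| 1 | 1.585 | 2.459 | 2.585 |
| 10 | 0 | 3.199 | 3.335 |
| 100 | 0 | 3.309 | 3.446 |

Without feedback, the capacity vanishes when the two powers grow together [1]. With feedback it increases to $\log10$.

## VII. Conclusion

With low-rate feedback and a non-symmetrizable main channel, an arbitrary hybrid adversary that reacts slowly is exactly as harmful as the worst memoryless one. This gives the secrecy capacity of all finite channels and of a large class of block fading channels.

Two cases remain open. We have not found the exact 1-bit capacity of fading channels on which $H_m-H_e$ takes both signs. We also have no general formula for an adversary with $d=1$.

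## Appendix A. The Hash Chain

A *bit pipe* is a procedure that sends one bit in a fixed number of channel uses, with fresh private randomness and no feedback. It must err with probability at most $1/8$, conditionally on the bit and the entire past, under every adversary strategy.

**Lemma 1.** *Let $p(y,z|v,s)$ have finite $\mathcal V,\mathcal Y$ and standard Borel $\mathcal S,\mathcal Z$. Let the adversary have delay 1, and suppose a bit pipe is available. Fix $P_V$ and put*

$$\rho=\inf_q\ \big[I(V;Y)-I(V;Z|S)\big],$$

*where $q$ is finitely supported and $S\sim q$ is independent of $V$. Every $R<\rho$ is achievable with a number of feedback bits independent of the code length.*

*Proof.* Assume $\rho>0$. For finite $\mathcal V$, mutual information is continuous in $P_V$ uniformly over all channels. We may therefore take $P_V$ dyadic. Writing $V$ as a function of uniform bits changes neither mutual information, so we may take $V$ uniform on $\{0,1\}^\ell$.

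The pipe provides a *protected link*. Encode $r$ bits with a binary code of positive rate and relative distance $0.3$, and send each coded bit through the pipe. By Azuma's inequality, fewer than a fraction $0.15$ of them are wrong, except with probability $e^{-\Omega(r)}$. Thus $r$ bits are delivered in at most $c_1r$ channel uses, for a constant $c_1$. This link need not be secret.

**Encoding.** Fix $0<\delta<\rho/10$ and a number of frames $F$. For large $m$, put $k=\ell m$ and $\beta=\lfloor m(\rho-10\delta)\rfloor$. The message is $w=(w_1,\dots,w_F)$, with $\beta$ bits in each part.

The transmitter privately draws a uniform seed $\Theta\in GF(2^k)$ and a uniform payload $J_1\in\{0,1\}^k$, which we identify with $GF(2^k)$. For $J\ne J'$, the first $r$ bits of $\Theta J$ and $\Theta J'$ agree with probability $2^{-r}$. Frame $t=1,\dots,F$ has four steps.

1. The transmitter sends $J_t$ as $m$ symbols $V^m$.
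2. It draws $\lceil\sqrt m\rceil$ independent uniform positions. Over the protected link it sends a *report* containing these positions and the symbols sent there.
3. The receiver computes the empirical conditional entropy $\tilde H$ of $V$ given $Y$ on the reported sample and returns $\kappa_t=\lceil\tilde H/\delta\rceil$. Both terminals set
$$\alpha_t=\min\{\lceil m(\kappa_t+2)\delta\rceil,\ k-\beta\}.$$
4. Let $B_t$ be the first $\alpha_t$ bits of $\Theta J_t$, and let $L_t$ be the next $\beta$ bits. The next payload is
$$J_{t+1}=(B_t,\ L_t\oplus w_t,\ \text{fresh uniform bits}).$$

After frame $F$, the transmitter sends $(\Theta,J_{F+1})$ over the protected link.

The feedback has at most $F\lceil\log(\ell/\delta+2)\rceil$ bits. The code length is at most $Fm+2c_1\ell m+o(m)$. The rate therefore approaches $\rho$ if we let $m\to\infty$, then $F\to\infty$, and then $\delta\to0$.

**Decoding.** Write $\hat H(v^m|y^m)$ for empirical conditional entropy. With $Y^m$ the output of step 1 in frame $t$, let

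$$\mathcal L_t=\{v^m:\hat H(v^m|Y^m)\le\alpha_t/m-\delta\}.$$

Counting types gives

$$|\mathcal L_t|\le(m+1)^{|\mathcal V||\mathcal Y|}\,2^{\alpha_t-m\delta}.\tag{1}$$

For $t=F,\dots,1$, the receiver reads $B_t$ from $J_{t+1}$. It looks for the unique member of $\mathcal L_t$ whose hash begins with $B_t$. From that member it computes $L_t$, and then $w_t$.

**An ideal experiment.** Fix $w$ and an adversary strategy. We give the adversary all reports, and write $\Xi_t$ for its view after frame $t$. In the *ideal experiment*, the payloads are independent and uniform, and independent of $\Theta$. The seed is then independent of everything that happens in steps 1–3.

Let $\hat q$ be the empirical distribution of the states in step 1 of frame $t$. A subscript $\hat q$ means that $V$ is uniform and $S\sim\hat q$ is independent of $V$. We claim that in the ideal experiment, except with probability $e^{-\Omega(\sqrt m)}$ uniformly over strategies,

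$$|\hat H(V^m|Y^m)-H_{\hat q}(V|Y)|\le\delta,\qquad|\tilde H-\hat H(V^m|Y^m)|\le\delta,\tag{2}$$

$$-\log\mathbb P(J_t|\Xi_t)\ge m\big(H_{\hat q}(V|Z,S)-3\delta\big).\tag{3}$$

For (2), the state $S_i$ is determined by the past, and $V_i$ is uniform and independent of the past. Hence

$$\mathbf 1\{V_i=v,Y_i=y\}-2^{-\ell}p(y|v,S_i)$$

are bounded martingale differences. Azuma's inequality and uniform continuity of conditional entropy give the first bound. The sampled pairs are i.i.d. from the joint type of $(V^m,Y^m)$. Hoeffding's inequality and the reliability of the report give the second.

For (3), the adversary's rule for choosing states cancels in Bayes' formula. After step 1, its posterior on $V^m$ is therefore $\prod_i p(v_i|Z_i,S_i)$. Put $\xi_i=-\log p(V_i|Z_i,S_i)$. Given the past, $\xi_i$ has mean $H(V|Z,S=S_i)$, and $\mathbb P(\xi_i>x)\le2^{\ell-x}$. Truncation at a fixed level thus lowers this mean by at most $\delta$. Azuma's inequality for the truncated variables gives

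$$\sum_i\xi_i\ge m\big(H_{\hat q}(V|Z,S)-2\delta\big)$$

except with probability $e^{-\Omega(m)}$.

It remains to account for steps 2 and 3. For any view $\Xi$ and any finite-valued $E$,

$$\mathbb P(J|\Xi,E)\le\frac{\mathbb P(J|\Xi)}{\mathbb P(E|\Xi)},\qquad\mathbb P\big[\mathbb P(E|\Xi)<2^{-m\delta/2}\big]\le|\mathcal E|\,2^{-m\delta/2}.$$

Apply this first to the report, which takes $2^{o(m)}$ values. Given the report and the view, the adversary's observations in step 2 are independent of $J_t$. Then apply it to $\kappa_t$, which takes boundedly many values. This proves (3).

By the definition of $\rho$, we have $H_{\hat q}(V|Y)\le H_{\hat q}(V|Z,S)-\rho$. On the event (2), the integer $\alpha'=\lceil m(\kappa_t+2)\delta\rceil$ therefore satisfies

$$\alpha'\ge m\big(\hat H(V^m|Y^m)+\delta\big),\qquad\alpha'+\beta\le m\big(H_{\hat q}(V|Z,S)-5\delta\big)+1.$$

For large $m$, the second bound is at most $k$, so $\alpha_t=\alpha'$. The first bound gives $J_t\in\mathcal L_t$. Together with (3), the second gives

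$$\mathbb P(J_t|\Xi_t)\le2^{-\alpha_t-\beta-m\delta}.\tag{4}$$

We draw two conclusions, with $\eta=e^{-\Omega(\sqrt m)}$.

*(a) Decoding.* Let $\mathcal E_t$ be the event that $J_t\notin\mathcal L_t$, or that another member of $\mathcal L_t$ has the same first $\alpha_t$ hash bits. By (1) and the independence of $\Theta$, its ideal probability is at most $\eta$.

*(b) Uniformity.* Given $(\Theta,\Xi_t)$, the pair $(B_t,L_t)$ is uniform up to average total variation $\eta$.

Statement (b) is the leftover hash lemma [15], applied as follows. Fix $\Xi_t$, which fixes $r=\alpha_t+\beta$. Let $\mu$ be the posterior of $J_t$ restricted to the values satisfying (4). The collision property bounds the mean squared $\ell_2$ distance between the hashed measure and the uniform measure of the same mass by

$$\sum_J\mu(J)^2\le2^{-r-m\delta}.$$

The mean $\ell_1$ distance is then at most $2^{-m\delta/2}$. The discarded mass adds at most the probability that (4) fails.

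**The real experiment.** Let $\epsilon_t$ be the total variation distance between the real and ideal laws of $(\Theta,\Xi_{t-1},J_t)$. Then $\epsilon_1=0$. Steps 1–3 apply the same kernel in both experiments, and that kernel involves neither $\Theta$ nor $w$. By (b), applying step 4 to the ideal law produces a law of $(\Theta,\Xi_t,J_{t+1})$ within $\eta$ of the ideal one. Hence

$$\epsilon_{t+1}\le\epsilon_t+\eta,\qquad\text{so}\qquad\epsilon_t\le(t-1)\eta.\tag{5}$$

The real probability of $\mathcal E_t$ is therefore at most $t\eta$. If no $\mathcal E_t$ occurs and the final transmission succeeds, the message is decoded correctly. The error probability thus vanishes uniformly.

The adversary's final view is generated from $(\Theta,\Xi_F,J_{F+1})$ by a kernel that does not involve $w$. The ideal law of this triple does not depend on $w$. So for every $w$, the view is within $F\eta$ of one fixed law. Couple it to a variable with that law, independent of $W$. For every $P_W$ this gives

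$$I(W;\Xi)\le h(F\eta)+F\eta\cdot F\beta\to0.\qquad∎$$

## Appendix B. Proof of Theorem 1

**Achievability.** Suppose the main channel is not symmetrizable. Its deterministic-code capacity under average error is then positive [22]. Hence there is a code of some length $d_0$, with an even number of codewords, whose average error is at most $1/16$ for every state sequence.

Split this code into halves, and send a bit as a uniformly chosen codeword from the corresponding half. If $d\ge d_0$, the states during this word cannot depend on observations of the word. We therefore have a bit pipe.

Fix $c<C^*$. The function $f(P,q)$ is continuous and convex in $q$. The sets $\{q:f(P,q)\le c\}$, indexed by $P$, are compact and convex and have empty intersection. They lie in a space of dimension $|\mathcal S|-1$. By Helly's theorem, at most $|\mathcal S|$ of them already have empty intersection. Call the corresponding distributions $P_u$.

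Then $\min_q\max_u f(P_u,q)>c$. The minimax theorem gives a distribution $\pi$ with

$$\sum_u\pi(u)f(P_u,q)>c\qquad\text{for all }q.\tag{6}$$

Group the channel uses into super-letters of length $d$. In each one, draw $U\sim\pi$ and then draw $(V_i,X_i)_{i\le d}$ i.i.d. from $P_U$. Regard $(U,V^d)$ as the input and $S^d$ as the state. With feedback sent only between super-letters, an adversary with delay $d$ has delay 1 on this channel.

Let $S^d$ be independent of the input, with any joint law and marginals $q_i$. The $V_i$ are independent given $U$, so

$$I(U,V^d;Y^d)\ge\sum_iI(V_i;Y_i|U),$$

$$I(U,V^d;Z^d|S^d)\le\log|\mathcal S|+\sum_iI(V_i;Z_i|U,S_i).$$

By (6), applied to each $q_i$, the difference exceeds $dc-\log|\mathcal S|$. Lemma 1 gives the lower bound. Letting $d\to\infty$ gives $C_s(\infty)\ge C^*$.

**Symmetrizable channels.** We use Ericson's attack [23]. The adversary runs its own copy of the encoder, with an independent uniform message $W'$ and the true feedback. It draws $S_i$ from $\sigma(\cdot|X_i')$. The law of $(Y^n,K)$ given $(W,W')=(w,w')$ is then symmetric in $w$ and $w'$. The average error is at least $1/4$ whenever there are two or more messages.

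**Converse.** We first show that a few feedback bits barely change the conditional law of the channel outputs.

**Lemma 2.** *Consider a memoryless channel with outputs $O^n$, used with $b$ bits of feedback $K$. Let $A=(W,\Omega)$, so that $X^n$ is a function of $(A,K)$. Then*

$$\mathbb E\,D\Big(P_{O^n|A,K}\ \Big\|\ \prod_ip(\cdot|X_i)\Big)\le b.$$

*The same holds if the channel varies with a sequence independent of $(W,\Omega)$, provided that sequence is included in $A$.*

*Proof.* Given $A=a$, the joint law of $(K,O^n)$ is

$$g(k|o^n,a)\prod_ip\big(do_i|x_i(a,k)\big).$$

Here $g\le1$ is the product of the probabilities of the receiver's successive feedback decisions. Given also $K=k$, the density of $O^n$ relative to the product law is at most $1/\mathbb P(k|a)$. The average divergence is therefore at most $H(K|A)\le b$. ∎

Let the adversary draw its states i.i.d. from $q$, and put $O_i=(Y_i,S_i,Z_i)$. Fano's inequality and secrecy give

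$$nR-o(n)\le I(W;Y^n|K)-I(W;S^n,Z^n|K).\tag{7}$$

Marton's inequality [19] states that any law $P$ on $n$-sequences can be coupled to a product law $Q$ with expected Hamming distance at most $\sqrt{n(\ln2)D(P\|Q)/2}$. Apply it given $(A,K)$, and then use Lemma 2 and Jensen's inequality. We obtain $\tilde O^n$ with two properties:

- Given $(A,K)$, it is a fresh output of the memoryless channel with input $X^n$.
- Its expected Hamming distance from $O^n$ is at most $n\theta$, where $\theta=\sqrt{b_n\ln2/(2n)}$.

For $\theta\le1/2$, Fano's inequality applied to each letter bounds the conditional entropy of either sequence given the other by

$$n\big[h(\theta)+\theta\log(|\mathcal Y||\mathcal S||\mathcal Z|)\big].$$

The same bound holds for their components. Replacing $O^n$ by $\tilde O^n$ thus changes each term of (7) by at most this amount.

The Csiszár–Körner converse [3] gives

$$I(W;\tilde Y^n)-I(W;\tilde S^n,\tilde Z^n)\le n\Gamma(q)$$

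for every Markov chain $W\to X^n\to\tilde O^n$. Apply it for each value of $K$. We conclude that

$$R\le\Gamma(q)+2h(\theta)+2\theta\log(|\mathcal Y||\mathcal S||\mathcal Z|)+o(1).\tag{8}$$

Since $\theta\to0$ and $q$ is arbitrary, $R\le C^*$. ∎

## Appendix C. Proof of Theorem 2

**Achievability.** Assume $C^->0$. Apply Lemma 1 with one block as one letter. The state is the adversary's rule $g\mapsto\phi$ for that block, which is determined by its past. Its output includes the gains.

Antipodal signaling at power $P_t$ with a matched filter errs with probability bounded below $1/2$, uniformly over rules. A majority vote over a fixed number of blocks gives a bit pipe.

Let $V=X^N$ be i.i.d. from a finite constellation of power strictly below $P_t$. Write $\iota(x)$ for the mutual information of this constellation over a Gaussian channel with power gain $x$ and unit noise. Put $O=(Y^N,G_m,G_z)$ and $H_m^*=H_m/(1+P_jH_z)$. For every mixture of rules,

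$$\begin{aligned}\frac1N\big[I(V;O,\phi)-I(V;Z|S)\big]&=\mathbb E\big[\phi\,\iota(H_m^*)+(1-\phi)(\iota(H_m)-\iota(H_e))\big]\\&\ge\mathbb E\min\{\iota(H_m^*),\ \iota(H_m)-\iota(H_e)\}.\end{aligned}$$

Let the constellation converge weakly to $\mathcal{CN}(0,P_t)$. Then $\iota(x)\to\log(1+P_tx)$, by lower semicontinuity and the Gaussian upper bound. Dominated convergence makes the right side tend to $C^-$.

Lemma 1 needs a finite receiver alphabet, so we replace $O$ by a finite quantization $[O]$. We must bound the loss uniformly over rules.

Let $P_a$ be the law of $(V,O)$ under the constant rule $\phi=a$. Choose the quantizer so that, for $a=0,1$,

$$\mathbb E_aD\big(P_a(\cdot|O)\,\|\,P_a(\cdot|[O])\big)=H_a(V|[O])-H_a(V|O)\le\epsilon.$$

Under any mixture of rules, the law of $(V,O)$ restricted to $\{\phi=a\}$ is $\psi_a(G_m,G_z)P_a$, for some $0\le\psi_a\le1$. The posterior of $V$ given $(O,\phi)$ is thus $P_\phi(\cdot|O)$, and

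$$H(V|[O],\phi)\le\mathbb E\big[-\log P_\phi(V|[O])\big]\le H(V|O,\phi)+2\epsilon.$$

Lemma 1 now achieves every rate below $C^-$. The constellation is bounded, and by (5) every payload is nearly uniform. The power constraint therefore holds for large $m$. The feedback is sent one bit per block during boundedly many idle blocks.

**Converse.** Let $n=NM$. The adversary jams exactly when $c_j<[c_m-c_e]^+$. Put

$$\gamma_m=\frac{H_m}{1+\phi P_jH_z},\qquad\gamma_e=(1-\phi)H_e .$$

After normalization the receiver observes $\mathbf Y=\mathbf B+\text{unit noise}$, where $\mathbf B$ has blocks $\sqrt{\gamma_m(i)}X^N(i)$. With $Q=(K,G^M)$, we have

$$nR-o(n)\le I(W;\mathbf Y|Q)-I(W;\mathbf Z|Q).\tag{9}$$

The eavesdropper's noise is independent of $(W,\Omega,Q)$, because this adversary does not use its observations. Only the receiver's noise is affected by conditioning on $Q$.

Talagrand's inequality [20] states that any law $P$ can be coupled to $\mathcal{CN}(\mathbf b,I)$ with mean squared distance at most $(\ln2)D(P\|\mathcal{CN}(\mathbf b,I))$. Combine it with Lemma 2 for $A=(W,\Omega,G^M)$. We obtain $\tilde{\mathbf Y}$ with law $\mathcal{CN}(\mathbf B,I)$ given $(A,K)$, and

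$$\mathbb E\|\mathbf Y-\tilde{\mathbf Y}\|^2\le M\ln2 .$$

Let $\tilde p$ denote conditional densities of $\tilde{\mathbf Y}$, and define

$$\jmath(y)=\log\frac{\tilde p(y|W,Q)}{\tilde p(y|Q)}.$$

Then $\mathbb E\,\jmath(\tilde{\mathbf Y})=I(W;\tilde{\mathbf Y}|Q)$. By Lemma 2 and convexity of divergence,

$$I(W;\mathbf Y|Q)\le\mathbb E\,D\big(P_{\mathbf Y|W,Q}\,\|\,\tilde p(\cdot|Q)\big)\le M+\mathbb E\,\jmath(\mathbf Y).\tag{10}$$

We compare the two expectations of $\jmath$ as in [21]. For any mixture density $p(y)=\pi^{-n}\mathbb E\,e^{-\|y-\mathbf B\|^2}$,

$$\|\nabla\ln p(y)\|\le\frac{2\,\mathbb E\big[\|y-\mathbf B\|e^{-\|y-\mathbf B\|^2}\big]}{\mathbb E\,e^{-\|y-\mathbf B\|^2}}\le2\big(\|y\|+\mathbb E\|\mathbf B\|\big).$$

The last step holds because $r$ and $e^{-r^2}$ are negatively correlated for any random $r\ge0$. Integrating along the segment from $\tilde{\mathbf Y}$ to $\mathbf Y$ gives

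$$|\jmath(\mathbf Y)-\jmath(\tilde{\mathbf Y})|\le2(\log e)\|\mathbf Y-\tilde{\mathbf Y}\|\Big(2\max\{\|\mathbf Y\|,\|\tilde{\mathbf Y}\|\}+\mathbb E[\|\mathbf B\|\mid Q]+\mathbb E[\|\mathbf B\|\mid W,Q]\Big).$$

The input in a block is independent of that block's gains and noise. Hence $\mathbf B$, $\mathbf Y$ and $\tilde{\mathbf Y}$ each have mean squared norm at most $n\Sigma$, where $\Sigma=1+P_t\mathbb E[H_m]$. By the Cauchy–Schwarz inequality,

$$\mathbb E|\jmath(\mathbf Y)-\jmath(\tilde{\mathbf Y})|\le2(\log e)\sqrt{M\ln2}\,(2\sqrt2+2)\sqrt{n\Sigma}\le12n\sqrt{\Sigma/N}.\tag{11}$$

Given $Q$, the outputs $\tilde{\mathbf Y}$ and $\mathbf Z$ come from parallel Gaussian wiretap channels without feedback. Let $P_i=\mathbb E[\|X^N(i)\|^2\mid Q]/N$. The converse for such channels [24] gives

$$I(W;\tilde{\mathbf Y}|Q)-I(W;\mathbf Z|Q)\le N\sum_{i=1}^M\mathbb E\left[\log\frac{1+\gamma_m(i)P_i}{1+\gamma_e(i)P_i}\right]^+ .$$

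Each term inside the expectation is concave and nondecreasing in $P_i$. Moreover, $\mathbb E[P_i|G(i)]=\mathbb E[P_i]$, since $X^N(i)$ is independent of $G(i)$. Apply Jensen's inequality given $G(i)$, and then over $i$. The right side is at most

$$n\,\mathbb E\left[\log\frac{1+\gamma_mP_t}{1+\gamma_eP_t}\right]^+=nC^+.$$

Combining this with (9)–(11) proves the upper bound. ∎

## Appendix D. Proof of Theorem 3

**No feedback.** Compare two adversaries. One jams i.i.d. uniform sets, and the other listens to i.i.d. uniform sets. Listening to $A$ allows the second to simulate the receiver's output when the complement of $A$ is jammed. Thus $I(W;Y^n)$ under the first is at most $I(W;\Xi)$ under the second. No positive rate is achievable.

**Slow reaction.** A symmetrizing kernel would give the erased set the same law for every input. Comparing the inputs $(u,0)$ and $(u,1)$ shows that band $u$ would always be erased. This cannot hold for every $u$, so the main channel is not symmetrizable.

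Fix a band and let $V=b$ be uniform. If $q$ jams with probability $\tau$, the average of $f$ over the choice of band is

$$\Big(1-\frac\tau2\Big)-\frac{1-\tau}2=\frac12.$$

So $\Gamma(q)\ge1/2$ for all $q$. Jamming a uniform set gives $I(X;Y)\le1/2$. Hence $C^*=1/2$, and Theorem 1 applies.

**Instantaneous reaction.** We first show that, when the adversary listens to a fixed set $A$, every pair $(V,X)$ satisfies

$$I(V;Y)-I(V;Z)\le e^2(\log e)\max_{a\notin A}\mathbb P(u=a).\tag{12}$$

Reveal to the receiver whether $u\in A$, and reveal $X$ if it is. The left side is then at most

$$\mathbb P(u\notin A)\big[I(V;Y|u\notin A)-I(V;u|u\notin A)\big].$$

Condition on $u\notin A$. Let $p$ be the law of $u$, and let $r$ be its law given also $V=v$. In $\pm1$ notation, the density of $Y$ given $v$ relative to the uniform law is $1+\sum_ar_ac_ay_a$, with $|c_a|\le1$. Its divergence from the uniform law, in nats, is at most its $\chi^2$ divergence, which is at most $\sum_ar_a^2$.

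Each term $r_a\ln(r_a/p_a)-r_a+p_a$ is nonnegative. It is at least $r_a^2$ when $r_a>e^2p_a$. For the other $a$, we have $r_a^2\le e^2p_ar_a$. Therefore

$$\sum_ar_a^2\le\sum_ar_a\ln\frac{r_a}{p_a}+e^2\max_ap_a .$$

Averaging over $v$ proves (12).

Now take any code and a uniform message. Let $T_i$ consist of $Z^{i-1}$ and the feedback sent before time $i$. The adversary always listens, and takes $A_i$ to be the $l$ most likely bands given $T_i$. Each band outside $A_i$ then has conditional probability at most $1/l$.

The receiver's channel does not depend on $A_i$, and $Z^n$ is a function of $(X^n,K)$. As in Appendix B, we may replace $Y^n$ by a fresh output $\tilde Y^n$ at a cost of $o(n)$. Put $Q_i=(K,Z^{i-1},\tilde Y_{i+1}^n)$. The Csiszár sum identity [3] and (12) give

$$nR-o(n)\le\sum_i\big[I(W;\tilde Y_i|Q_i)-I(W;Z_i|Q_i)\big]\le e^2(\log e)\sum_i\mu_i,$$

where

$$\mu_i=\mathbb E\max_{a\notin A_i}\mathbb P(u_i=a|Q_i).$$

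Thus a guess of $u_i$ outside $A_i$, made from $Q_i$, succeeds with probability $\mu_i$. It would succeed with probability at most $1/l$ if $Q_i$ and $u_i$ were independent given $T_i$. Data processing for divergence gives

$$I(u_i;Q_i|T_i)\ge\mu_i\log l-1.$$

On the other hand, $u_i$ is part of $Z_i$, so

$$\begin{aligned}\sum_iI(u_i;Q_i|T_i)&\le\sum_iI(Z_i;K|T_i)+\sum_iI(Z_i;\tilde Y_{i+1}^n|K,Z^{i-1})\\&\le H(K)+\sum_iI(Z^{i-1};\tilde Y_i|K,\tilde Y_{i+1}^n)\\&\le b_n+n.\end{aligned}$$

The second line uses telescoping and the sum identity. The third uses the fact that the main channel carries at most one bit per use. Hence $\sum_i\mu_i\le(2n+b_n)/\log l$, and

$$R\le\frac{2e^2\log e}{\log l}<\frac{22}{\log l}.\qquad∎$$
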